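# A short proof that the one- and two-sided Dyson models have the same critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Johansson and Öberg proved that the FK-Ising model with interaction $|x-y|^{-\alpha}$, $1<\alpha<2$, has the same critical point on the half-line as on the line. We give a much shorter proof. Their multiscale construction and their use of the Newman–Schulman theorem are replaced by one elementary inequality and a symmetry. The inequality says that the expected size of the largest cluster in a dyadic block is superadditive up to a summable error. The proof works for every cluster weight $q\ge1$.

## 1. The result

Fix $q\ge 1$ and $1<\alpha<2$, and put $J_{xy}=|x-y|^{-\alpha}$ and $\mathbb N=\{0,1,2,\dots\}$. We identify a graph with its edge set and write $C(x)$ for the cluster of $x$.

Given a finite set $V$ and couplings $a_{xy}\ge0$ on its unordered pairs, the free random-cluster measure is
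$$
\phi_a(\omega)\ \propto\ q^{k(\omega)}\prod_{xy\in\omega}\bigl(e^{a_{xy}}-1\bigr),
$$
where $k(\omega)$ is the number of clusters. For infinite $V$ it is the weak limit along finite subsets. For $V\subset\mathbb Z$, let $\nu_\beta^V$ be the measure $\phi_{\beta J}$ on $V$. The FK-Ising representation of the Dyson model is the case $q=2$. Set
$$
\beta_c^V=\sup\{\beta\ge0:\ \nu_\beta^V(\text{there is an infinite cluster})=0\},
\qquad
\theta(\beta)=\nu_\beta^{\mathbb Z}\bigl(|C(0)|=\infty\bigr).
$$

**Theorem.** *For all $q\ge1$ and $1<\alpha<2$ we have $\beta_c^{\mathbb N}=\beta_c^{\mathbb Z}$. Moreover, for all $\beta'>\beta>0$,*
$$
\liminf_{N\to\infty}\ \frac1N\sum_{x=0}^{N-1}\nu_{\beta'}^{\mathbb N}\bigl(|C(x)|=\infty\bigr)\ \ge\ \theta(\beta). \tag{1}
$$

### Previous work

Johansson, Öberg and Pollicott [11] proved $\beta_c^{\mathbb N}\le 8\beta_c^{\mathbb Z}$ for the Dyson Ising model and conjectured equality. Berger, Johansson and Öberg [2] proved equality for $1<\alpha<2$ and noted that their argument extends to all $q\ge1$. To our knowledge, theirs is the only previous proof. It has three stages.

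1. An induction over super-exponentially growing scales, adapted from Berger [1], shows that suitable intervals of length $N$ contain a cluster of size $N^\gamma$ with high probability. It starts from uniqueness of the infinite cluster and the ergodic theorem. Every scale needs a new sprinkling and an Erdős–Rényi connectivity estimate.
2. A second renormalization, with a further sprinkling, compares the half-line with an independent site-bond model.
3. That model percolates by the theorem of Newman and Schulman [13]. This is itself a multiscale result, and it has to be transferred to the half-line.

For independent long-range percolation, large clusters in finite boxes are also constructed by renormalization in [3, 12].

### What is new

The equality of critical points is due to [2]. Our contribution is the proof in Section 3, which replaces all three stages. It sprinkles once and estimates only expectations. It needs no good and bad blocks, no ergodic theorem, no random-graph estimate and no percolation theorem for an auxiliary model.

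The only results quoted are Holley's criterion and uniqueness of the infinite cluster on $\mathbb Z$. Both are also used in [2], and neither depends on $\alpha<2$. With no extra work, the proof also gives the density bound (1) and covers interactions within a logarithmic factor of $|x-y|^{-2}$ (Remark 2).

Several ideas have earlier sources. We keep from [1, 2] the use of uniqueness to start the argument, and from [2] the use of sprinkling. Comparing with a hierarchical model and summing losses over dyadic scales goes back to Dyson [4], who did this for the mean square magnetization. Hutchcroft [9, 10] studied largest clusters in hierarchical blocks for critical independent percolation, and split off a hierarchical part of a Euclidean kernel. The cluster size $|B|^{\alpha/2}$ that appears below is also the threshold in his work.

## 2. Standard facts

Write $\mu\preceq\mu'$ for stochastic domination. We quote two results.

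**Holley's criterion** ([8]; see [6, Theorem 4.8] or [7, §2.1]). Let $\mu,\mu'$ be strictly positive probability measures on the subsets of a finite set $E$. Then $\mu\preceq\mu'$ provided that their conditional odds satisfy
$$
\frac{\mu(\xi\cup\{f\})}{\mu(\xi)}\le\frac{\mu'(\xi'\cup\{f\})}{\mu'(\xi')}
\qquad\text{for all } f\in E \text{ and } \xi\subset\xi'\subset E\setminus\{f\}.
$$

**Uniqueness** (the Burton–Keane theorem, in the long-range form of Gandolfi, Keane and Newman [5]). Consider a translation-invariant random graph on $\mathbb Z$. Suppose that each pair is an edge with conditional probability almost surely in $(0,1)$, given all other pairs. Then there is almost surely at most one infinite cluster.

We also use the usual sprinkling comparison, which we prove for completeness. Let $\mathrm{Ber}(b)$ be the law under which the pairs $xy$ are edges independently with probabilities $1-e^{-b_{xy}}$.

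**Lemma.** *Let $a,b,c$ be nonnegative couplings on a finite set, with $c\ge a+qb$. Then the union of independent samples of $\phi_a$ and $\mathrm{Ber}(b)$ is dominated by $\phi_c$.*

*Proof.* By continuity we may assume that all $a_f$ and $b_f$ are positive. Give each pair $f$ a red copy and a blue copy. On configurations $(\omega_1,\omega_2)$ of red and blue edges, let $\mu=\phi_a\otimes\mathrm{Ber}(b)$ and
$$
\mu'(\omega_1,\omega_2)\ \propto\ q^{k(\omega_1\cup\omega_2)}\prod_{f\in\omega_1}(e^{a_f}-1)\prod_{f\in\omega_2}(e^{c_f-a_f}-1).
$$
Under $\mu'$ the union $\omega_1\cup\omega_2$ has law $\phi_c$, because $(u-1)+(v-1)+(u-1)(v-1)=uv-1$. It remains to check Holley's criterion for $\mu\preceq\mu'$.

Under either measure, a red edge $f$ has odds $e^{a_f}-1$ if its ends are otherwise connected, and $(e^{a_f}-1)/q$ if they are not. Only red paths count under $\mu$, while all paths count under $\mu'$. So the criterion holds for red edges.

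A blue edge has odds $e^{b_f}-1$ under $\mu$. Under $\mu'$ its odds are at least $(e^{qb_f}-1)/q$, which is at least $e^{b_f}-1$ by convexity. ∎

The case $b=0$ says that $\phi_a$ increases with $a$. It therefore increases with the vertex set, since deleting a vertex amounts to setting its couplings to zero. This has the following familiar consequences.

- Along finite sets $V_1\subset V_2\subset\cdots$ with union $V$, samples of the free measures can be coupled to increase. Their union has the free law on $V$, which does not depend on the exhaustion.
- The Lemma passes to the limit, so it holds on infinite sets. In particular $\nu_\beta^{\mathbb N}\preceq\nu_\beta^{\mathbb Z}$.
- The measure $\nu_\beta^{\mathbb Z}$ is translation invariant. The conditional odds of an edge $xy$ lie between $(e^{\beta J_{xy}}-1)/q$ and $e^{\beta J_{xy}}-1$, as they do in finite volume. So uniqueness applies when $\beta>0$.

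## 3. Proof of the theorem

Since $\nu_\beta^{\mathbb N}\preceq\nu_\beta^{\mathbb Z}$, we have $\beta_c^{\mathbb N}\ge\beta_c^{\mathbb Z}$. If $\beta'>\beta>\beta_c^{\mathbb Z}$, then $\theta(\beta)>0$ by translation invariance, and (1) shows that $\nu_{\beta'}^{\mathbb N}$ has an infinite cluster with positive probability. So it suffices to prove (1).

Write $\beta'=\beta+q\delta$ and $\theta=\theta(\beta)$. We may assume $\theta>0$. Fix $\varepsilon\in(0,\theta)$.

A *block* is an interval $[im,(i+1)m)\subset\mathbb N$, where $i\in\mathbb N$ and the length $m$ is a power of two. For $x\ne y$, let $d(x,y)$ be the length of the smallest block containing both. Then $d(x,y)\ge|x-y|$.

Let $L$ be a power of two, to be chosen in Step 2. Take two independent random graphs on $\mathbb N$:

- $G$ is the union of independent samples of $\nu_\beta^\Lambda$, one for each block $\Lambda$ of length $L$;
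- $H$ has law $\mathrm{Ber}(\delta d^{-\alpha})$.

The law of $G$ is $\phi_a$, where $a=\beta J$ within blocks of length $L$ and $a=0$ between them. Since $a+q\delta d^{-\alpha}\le\beta'J$, the Lemma gives
$$
\mathrm{law}(G\cup H)\ \preceq\ \nu_{\beta'}^{\mathbb N}. \tag{2}
$$

For a graph $\omega$ and a finite set $B$, let $K_B(\omega)$ be the largest number of points of $B$ that lie in one cluster of $\omega$. The connecting paths may leave $B$. For a block $B$, let $H_B$ consist of the edges of $H$ with both ends in $B$, and put
$$
X_B=K_B(G\cup H_B).
$$

### Step 1. Joining two halves loses little

*If the block $B$ has halves $B'$ and $B''$, then, whatever the value of $L$,*
$$
\mathbb E X_B\ \ge\ \mathbb E X_{B'}+\mathbb E X_{B''}-\delta^{-1/2}|B|^{\alpha/2}. \tag{3}
$$

Condition on $G$, $H_{B'}$ and $H_{B''}$. Choose sets $A'\subset B'$ and $A''\subset B''$ that attain the maxima $X_{B'}$ and $X_{B''}$. Each lies in a single cluster of $G\cup H_B$. Put $s=\min(X_{B'},X_{B''})$ and $\lambda=\delta|B|^{-\alpha}$.

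If $H$ has an edge between $A'$ and $A''$, then $X_B\ge X_{B'}+X_{B''}$. If it has none, we still have
$$
X_B\ge\max(X_{B'},X_{B''})=X_{B'}+X_{B''}-s.
$$
The edges of $H$ between $B'$ and $B''$ are independent of the conditioning, and all these pairs have $d=|B|$. So the second case has conditional probability $e^{-\lambda|A'||A''|}\le e^{-\lambda s^2}$. The expected loss is therefore at most
$$
s\,e^{-\lambda s^2}\le\lambda^{-1/2},
$$
because $ue^{-u^2}\le1$ for all $u\ge0$. This proves (3).

### Step 2. Summing the losses

Since $\alpha<2$, we can fix a power of two $n$ such that
$$
\delta^{-1/2}\sum_{m\in\{2n,\,4n,\,8n,\dots\}}m^{\alpha/2-1}\ \le\ \varepsilon. \tag{4}
$$

Under $\nu_\beta^{\mathbb Z}$, the expected number of points of $[0,n)$ in infinite clusters is $\theta n$. By uniqueness these points all lie in one cluster. Hence $K_{[0,n)}$ has mean at least $\theta n$.

Every connection uses finitely many edges. So monotone convergence, in the increasing coupling of Section 2, gives an integer $R$ such that $K_{[0,n)}$ has mean at least $(\theta-\varepsilon)n$ under $\nu_\beta^{[-R,\,n+R)}$.

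Let $B=[x,x+n)$ be a block such that $[x-R,x+n+R)$ lies inside one block of length $L$. Translation and monotonicity in the vertex set give
$$
\mathbb E X_B\ \ge\ \mathbb E K_B(G)\ \ge\ (\theta-\varepsilon)n.
$$
In each block of length $L\ge n$, this applies to all but at most $2\lceil R/n\rceil$ of the $L/n$ blocks of length $n$. Fix $L$ so large that the exceptions form a fraction at most $\varepsilon$.

Now let $N\ge L$ be a power of two. Sum (3) over all blocks in $[0,N)$ of lengths $m=2n,4n,\dots,N$. There are $N/m$ blocks of length $m$, so by (4) the total loss is at most $\varepsilon N$. The sum telescopes to
$$
\mathbb E X_{[0,N)}\ \ge\sum_{\substack{\text{blocks }B\subset[0,N)\\ |B|=n}}\mathbb E X_B-\varepsilon N
\ \ge\ (1-\varepsilon)(\theta-\varepsilon)N-\varepsilon N
\ \ge\ (\theta-3\varepsilon)N. \tag{5}
$$

### Step 3. Symmetry gives an infinite cluster

Let $C(x)$ now denote the cluster of $x$ in $G\cup H$. *The law of $|C(x)|$ depends only on $x$ modulo $L$.*

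To see this, fix $i\in\mathbb N$ and consider the bijection $x\mapsto x\oplus iL$ of $\mathbb N$, where $\oplus$ is binary addition without carries. It maps blocks onto blocks of the same length, so it preserves $d$ and the law of $H$. It permutes the blocks of length $L$ and acts on each as a translation, so it preserves the law of $G$. Finally, it sends each $x\in[0,L)$ to $x+iL$. This proves the claim.

For every $t\ge0$ we have
$$
X_{[0,N)}\ \le\ t+\#\{x\in[0,N):|C(x)|>t\}.
$$
Indeed, if $X_{[0,N)}>t$, then every point counted on the left is counted on the right. Take expectations, divide by $N$, and use (5) and periodicity:
$$
\theta-3\varepsilon\ \le\ \frac tN+\frac1L\sum_{x=0}^{L-1}\mathbb P\bigl(|C(x)|>t\bigr).
$$
Letting $N\to\infty$ and then $t\to\infty$ gives
$$
\frac1L\sum_{x=0}^{L-1}\mathbb P\bigl(|C(x)|=\infty\bigr)\ \ge\ \theta-3\varepsilon.
$$
By periodicity and (2), the left side of (1) is at least $\theta-3\varepsilon$. Since $\varepsilon$ was arbitrary, the theorem follows. ∎

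## 4. Remarks

**1. The existence of the transition is a by-product.** We did not assume that the critical points are finite, and the same argument proves that they are. Take $G$ empty and $L=1$. Summing (3) from single points, where $X_B=1$, gives
$$
\frac{\mathbb E X_{[0,N)}}{N}\ \ge\ 1-\frac{\delta^{-1/2}}{2^{1-\alpha/2}-1}.
$$
By Step 3, $H$ percolates whenever the right side is positive. Its law is dominated by $\nu_{q\delta}^{\mathbb N}$, so
$$
\beta_c^{\mathbb N}\le q\,(2^{1-\alpha/2}-1)^{-2}.
$$
This recovers the existence of a percolating phase for $1<\alpha<2$, which goes back to [4, 13].

**2. Other interactions.** Let $J_{xy}=g(|x-y|)$, where $g$ is positive, non-increasing and summable. Give $H$ the couplings $\delta g(d(x,y))$. The error in (3) becomes $(\delta g(|B|))^{-1/2}$, and the only other change is to the sum in (4). The theorem therefore holds whenever
$$
\sum_{k\ge1}2^{-k}g(2^k)^{-1/2}<\infty.
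$$
This is the case, for example, if $g(r)\ge r^{-2}(\log r)^{2+\eta}$ for some $\eta>0$ and all large $r$. The series diverges for $g(r)=r^{-2}$, so we make no claim about the case $\alpha=2$, which [2] poses as an open problem.

## References

[1] N. Berger, Transience, recurrence and critical behavior for long-range percolation, *Comm. Math. Phys.* **226** (2002), 531–558.

[2] N. Berger, A. Johansson and A. Öberg, Equality of the critical inverse temperatures for the one- and two-sided Dyson models, arXiv:2512.17451.

[3] M. Biskup, On the scaling of the chemical distance in long-range percolation models, *Ann. Probab.* **32** (2004), 2938–2977.

[4] F. J. Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, *Comm. Math. Phys.* **12** (1969), 91–107.

[5] A. Gandolfi, M. S. Keane and C. M. Newman, Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses, *Probab. Theory Related Fields* **92** (1992), 511–527.

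[6] H.-O. Georgii, O. Häggström and C. Maes, The random geometry of equilibrium phases, in *Phase Transitions and Critical Phenomena*, vol. 18, Academic Press, 2001, 1–142.

[7] G. R. Grimmett, *The Random-Cluster Model*, Springer, 2006.

[8] R. Holley, Remarks on the FKG inequalities, *Comm. Math. Phys.* **36** (1974), 227–231.

[9] T. Hutchcroft, The critical two-point function for long-range percolation on the hierarchical lattice, arXiv:2103.17013.

[10] T. Hutchcroft, Sharp hierarchical upper bounds on the critical two-point function for long-range percolation on $\mathbb Z^d$, arXiv:2202.07634.

[11] A. Johansson, A. Öberg and M. Pollicott, Phase transitions in long-range Ising models and an optimal condition for factors of $g$-measures, *Ergodic Theory Dynam. Systems* **39** (2019), 1317–1330.

[12] Y. Moreno Alonso and J. Komjáthy, From local giants to locality in long-range percolation, arXiv:2607.18011.

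[13] C. M. Newman and L. S. Schulman, One-dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$, *Comm. Math. Phys.* **104** (1986), 547–571.
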